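# A short proof of energy quantization for Willmore spheres in Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michelat and Mondino proved that the Willmore energy is quantized along sequences of Willmore spheres of bounded energy and area in a closed Riemannian manifold. We give a short proof. Its main step uses a single variation, a cut-off dilation of the ambient space, to which all necks contribute with the same sign. We also show that one supplementary implication in the original statement is false, and we prove a corrected form of it.

## 1. Introduction

Let $(M^m,h)$ be a closed connected Riemannian manifold with $m\ge3$. For an immersed surface, let $g$ be the induced metric, $\mu$ the area measure and $K$ the Gauss curvature. Let $A$ be the second fundamental form, $A^\circ$ its trace-free part, and $H=\frac12\operatorname{tr}A$. Let $K_h$ be the ambient sectional curvature of the tangent plane. Willmore immersions are the critical points of
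$$W=\int(|H|^2+K_h)\,d\mu=\int\Big(K+\tfrac12|A^\circ|^2\Big)d\mu. \tag{1}$$

A *branched Willmore sphere* is a map on $S^2$ which, off a finite set, is a smooth conformal Willmore immersion with finite area and finite $\int|A|^2$. Each exceptional point $a$ is then a branch point of some multiplicity $n_a\ge1$; see (T3) below. This is how we read "smooth, possibly branched" in [MM]. Put $n_a=1$ at all other points, and $\theta(F,x)=\sum_{F(a)=x}n_a$.

**Theorem A.** *Let $\Phi_k:S^2\to M$ be Willmore immersions with bounded energy $W$ and bounded area. Along a subsequence,*
$$\lim_{k\to\infty}W(\Phi_k)=W(\Phi_\infty)+\sum_jW(\Psi_j)+\sum_sW(\eta_s)+\sum_t\big(W(\zeta_t)-4\pi\theta(\zeta_t,x_t)\big). \tag{2}$$
*The sums are finite, and the following hold.*

1. *$\Phi_\infty$ and $\Psi_j$ are branched Willmore spheres in $M$. The maps $\eta_s,\zeta_t$ are branched Willmore spheres in $\mathbb R^m$, and $x_t\in\mathbb R^m$. If the areas tend to $0$, the terms $\Phi_\infty$ and $\Psi_j$ are absent.*
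2. *After reparametrization, the $\Phi_k$ are conformal and converge smoothly to $\Phi_\infty$ off a finite set $\{a_i\}$. Each other map is a smooth limit, off a finite set, of one of the following:*
   - *$\Phi_k\circ\psi_k$, for $\Psi_j$;*
   - *$\sigma_k^{-1}\exp_{p_k}^{-1}\circ\,\Phi_k\circ\psi_k$ with $p_k\in M$ and $\sigma_k\to0$, for $\eta_s$;*
   - *such a rescaled sequence followed by an inversion, for $\zeta_t$.*

   *The $\psi_k$ are Möbius maps. When $\Phi_\infty$ is present, they concentrate at one of the $a_i$.*
3. *If $\Phi_k\to\Phi_\infty$ in $C^l(S^2)$ for all $l$, then $W(\Phi_k)\to W(\Phi_\infty)$. The converse holds if $\Phi_\infty$ has multiplicity one at every $a_i$. In general, $W(\Phi_k)\to W(\Phi_\infty)$ if and only if all the other limits, before inversion, are minimal surfaces in $\mathbb R^m$.*

This is Theorem A of Michelat and Mondino [MM], with one change. The statement in arXiv:2112.13831 asserts the converse in part 3 with no condition on the multiplicities. **That assertion is false**, and the appendix gives a counterexample. The appendix is not used in the proof of Theorem A.

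### Previous work

Bernard and Rivière [BR] proved quantization in $\mathbb R^m$ for bounded conformal classes. Degenerating classes were treated by Laurain and Rivière [LR] under a condition on a residue, and by Martino [Mt] under an index bound.

The simplest Euclidean proofs I know are the three-circle arguments of Li and Yin [LY]; see also [LYZ, LQ]. They use the exact vanishing of residues that come from Euclidean symmetries, which a general $M$ does not have.

For curved $M$, the only proof I know is that of [MM]. It constructs approximate conservation laws and estimates them in new Lorentz–Orlicz spaces. It also develops $\varepsilon$-regularity for weak immersions, and concludes by $L^{2,1}$–$L^{2,\infty}$ duality.

### What is new

We replace the analysis of individual necks by one ambient estimate. Put
$$\nu=(1+|A|^2)\,\mu.$$
By (1) and Gauss–Bonnet, the hypotheses of Theorem A bound the total mass of $\nu$ by some $\Lambda$. Below, $C$ and $c$ are positive constants depending only on $(M,h)$ and $\Lambda$.

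**Theorem B.** *Let $f:\Sigma\to M$ be a Willmore immersion of a closed surface of any genus, with $\nu(\Sigma)\le\Lambda$. Let $p\in M$ and $r=\operatorname{dist}_h(f,p)$. There is a set $\mathcal S\subset\mathbb R$ with at most $C$ elements such that*
$$\int_{\{\operatorname{dist}(\log r,\,\mathcal S)\ge T\}}|A|^2\,d\mu\le\frac CT\qquad\text{for all }T>0.$$

The idea is as follows. A long neck can carry energy only by slowly turning its tangent plane, and this costs less when the neck is longer. Shrinking everything inside an ambient ball lengthens *all* the necks that cross its boundary. So on a critical surface none of them can turn.

The proof needs no Lorentz spaces, compensated compactness, potentials, residues or three-circle inequalities.

Several ideas come from earlier work. The turning profile (5) below was identified as the obstruction to decay in [LYZ]. Dilation invariance underlies one of Rivière's conservation laws [R]. The point-picking arguments are of the type used in [CS].

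### Quoted results

Apart from textbook geometry, the proof uses three results. None involves the Willmore equation.

**(T1)** The interior De Giorgi–Nash and Schauder estimates for scalar linear equations [GT, Theorems 6.2, 8.24, 8.32].

**(T2)** Simon's monotonicity formula [S, §1]. For a surface properly immersed in $B_{20}\subset\mathbb R^m$ and $0<s\le10$,
$$s^{-2}\mu\{|x|<s\}+\int_{\{|x|<10\}}\frac{|x^\perp|^2}{|x|^4}\,d\mu\le C\int(1+|H|^2)\,d\mu.$$

**(T3)** Isolated singularities [KL, §3], after [MS]. Let $P\subset S^2$ be finite. Let $F:S^2\setminus P\to\mathbb R^N$ be a smooth conformal immersion with finite area and finite $\int|A|^2$. Then:

- $F$ extends to a $W^{2,2}$ map on $S^2$. Near each $a\in P$ we have $|dF|\asymp|z-a|^{n_a-1}$ for an integer $n_a\ge1$.
- $\int K\,d\mu=4\pi+2\pi\sum_a(n_a-1)$.
- If $\iota$ is an inversion centred at $x_0$, then $W(\iota\circ F)=W(F)-4\pi\theta(F,x_0)$.

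By Nash's embedding theorem, the first two statements also hold for maps into $M$.

### Normalization

We multiply $h$ by a large constant, which does not change $W$. Then normal coordinates exist on $B_{20}$ about every point, and there $h$ is $C^3$-close to the Euclidean metric $e$. After dilation by $1/\sigma$, the metric has coefficients $h_\sigma(x)=h(\sigma x)$, and
$$h_\sigma-e=O(\sigma^2)\quad\text{in }C^l_{\rm loc}\text{ for every }l. \tag{3}$$
We write $D_s$ for discs in the plane and $\mathcal B_s(y)$ for intrinsic balls in the surface.

## 2. Regularity

All our immersions are smooth, so a priori estimates suffice.

**Lemma 1.** *Let $\gamma$ be a metric on $B_2\subset\mathbb R^m$ with $\frac12e\le\gamma\le2e$. Suppose the graph of $w:D_1\to\mathbb R^{m-2}$ is Willmore for $\gamma$, and $\|w\|_{C^2}\le\delta\le1$.*

*(a) All derivatives of $w$ on $D_{1/2}$ are bounded in terms of bounds for the derivatives of $\gamma$.*

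*(b) If $\|\gamma-e\|_{C^3}\le\delta^2$, then $\|w\|_{C^{2,\alpha}(D_{1/2})}\le C\delta$ for a fixed $\alpha>0$. Moreover $|\int\Delta w\,\Delta\chi|\le C\delta^2\|\chi\|_{C^2}$ for $\chi\in C_c^\infty(D_1)$.*

*Proof.* Identify the normal space with the quotient of $\mathbb R^m$ by the tangent plane, and hence with $\mathbb R^{m-2}$. Then $2H$ becomes $U=g^{ij}w_{ij}+b$, and the Lagrangian is $\frac12\langle QU,U\rangle+\kappa$. Here $g^{ij}$, $b$, $\kappa$ and the positive definite matrix $Q$ are smooth functions of the 1-jet of $w$.

With $Y=QU$, the Euler–Lagrange equation becomes the diagonal system
$$\partial_i(g^{ij}\partial_jY)=\partial_iP^i+P^0,\qquad g^{ij}w_{ij}=Q^{-1}Y-b.$$
The terms $P^i,P^0$ are smooth functions of the 2-jet of $w$ and the 3-jet of $\gamma$.

The coefficients are Lipschitz, and $Y,P^i,P^0$ are bounded. So the first equation bounds $Y$ in $C^\alpha$, and the second bounds $w$ in $C^{2,\alpha}$. The first then bounds $Y$ in $C^{1,\alpha}$, and so on. This proves (a).

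When $\gamma=e$, we have $b=P^0=0$, and $P^i$ is a quadratic form in $D^2w$. So in case (b), the quantities $b$, $P^i$, $P^0$, $g^{ij}-\delta^{ij}$ and $Y-\frac12\Delta w$ are all $O(\delta^2)$. The first two estimates above now give $\|w\|_{C^{2,\alpha}}\le C\delta$. Testing the first equation with $\chi$ gives the last claim. ∎

**Lemma 2.** *Let $f$ be a closed Willmore surface in $M$, and let $0<\sigma\le1$.*

*(a) If $|A|\le1/\sigma$ on $\mathcal B_\sigma(y)$, then $|\nabla^lA|(y)\le C_l\sigma^{-1-l}$, and $\mu(\mathcal B_s(y))\ge cs^2$ for $s\le\sigma$.*

*(b) In all cases, $\min\{1,\sigma|A|(y)\}^4\le C\int_{\mathcal B_\sigma(y)}|A|^2d\mu$.*

*Proof.* (a) Take normal coordinates at $f(y)$ and dilate by $1/(c\sigma)$, with $c$ small. The curvature bound makes a neighbourhood of $y$ a graph over the unit disc of its tangent plane, with $\|w\|_{C^2}\le1$. Apply Lemma 1(a).

(b) Let $\tau$ be the minimum on the left, and assume $\tau>0$. Let $y'$ maximize $(\sigma-d_g(y,\cdot))|A|$ on $\mathcal B_\sigma(y)$, and put $s=\tau/(2|A|(y'))$. Then $s\le\frac12(\sigma-d_g(y,y'))$, so $|A|\le\tau/s\le 1/s$ on $\mathcal B_s(y')$.

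By (a), $|\nabla A|\le Cs^{-2}$ on $\mathcal B_{s/2}(y')$. Hence $|A|\ge\tau/(4s)$ on $\mathcal B_{c\tau s}(y')$, which has area at least $c\tau^2s^2$. ∎

## 3. Proof of Theorem B

Use normal coordinates $x$ at $p$, so that $r=|x|$. Bars denote Euclidean quantities, and $x=x^\top+x^\perp$ is the Euclidean splitting along the surface. The Christoffel symbols are $O(r)$, so
$$|\bar A|\le C(|A|+r),\qquad |A|\le C(|\bar A|+r).$$
Consider the dilation-invariant function
$$q=r|\bar A|+\frac{|x^\perp|}{r}.$$
By (T2),
$$\bar\mu\{r<s\}\le Cs^2\quad(s\le10),\qquad\int_{\{r<10\}}\frac{q^2}{r^2}\,d\bar\mu\le C. \tag{4}$$

The next lemma is the heart of the paper.

**Lemma 3.** *There is $\varepsilon_1>0$, depending only on $(M,h)$ and $\Lambda$, with the following property. If $I\subset(-\infty,0]$ is a compact interval and $q\le\varepsilon_1$ on $\{\log r\in I\}$, then $q\cdot\operatorname{dist}(\log r,\partial I)\le1$ on this set.*

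*Proof.* Suppose not. Then there are surfaces, centres and intervals $I_k$ such that $q\le1/k$ on $\{\log r\in I_k\}$, while the maximum of the product exceeds $1$.

Let $y_k$ be a maximum point. Let $\delta_k$, $d_k$, $\sigma_k$ be the values at $y_k$ of $q$, $\operatorname{dist}(\log r,\partial I_k)$ and $r$. Then
$$\delta_k\to0,\qquad d_k>1/\delta_k,\qquad\sigma_k\le e^{-d_k}=o(\delta_k).$$
Dilate by $1/\sigma_k$. Now
$$r(y_k)=1,\qquad q(y_k)=\delta_k,\qquad q\le2\delta_k\ \text{ on }\{|\log r|\le d_k/2\}.$$
By (3), the ambient metric is $e+o(\delta_k^2)$ in $C^3_{\rm loc}$.

*Step 1: multivalued graphs.* On the compact set $\{|\log r|\le d_k/2\}$ we have $|x^\perp|<r$, so $r$ has no critical point there. This set is therefore a disjoint union of cylinders $\mathcal C$, each meeting every level of $r$ in one circle.

Fix $T\ge2$. On $\{|\log r|\le T+1\}$ we have $|\bar A|\le C_T\delta_k$, so small intrinsic balls of a fixed radius have area bounded below. By the area bound in (4), the number of cylinders is bounded. For the same reason, each connected set $\mathcal C\cap\{|\log r|\le T\}$ is covered by boundedly many such balls.

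The tangent planes of this set thus lie within $C_T\delta_k$ of the tangent plane $\Pi$ at one chosen point of $\mathcal C\cap\{r=1\}$. Write $x=(\xi,w_k)\in\Pi\oplus\Pi^\perp$. Then
$$|w_k|\le|x^\perp|+C_T\delta_k|x|\le C_T\delta_k.$$
So $\xi$ is a proper local diffeomorphism over the annulus $\{|\log|\xi||<T-1\}$, and hence a covering. The covering is connected, because each component meets the circle $\mathcal C\cap\{r=1\}$. Its degree $n$ is independent of $T$ and is bounded by (4).

Pass to a subsequence along which the number of cylinders and their degrees are constant. Each cylinder gives a function $w_k$ on sets exhausting the $n$-fold cover
$$\{(\rho,\vartheta):\rho>0,\ \vartheta\in\mathbb R/2\pi n\mathbb Z\}$$
of the punctured plane. The functions $w_k/\delta_k$ are bounded in $C^2_{\rm loc}$.

*Step 2: the limit.* By Lemma 1(b), a subsequence of $w_k/\delta_k$ converges in $C^2_{\rm loc}$ to a biharmonic function $w$. Moreover,
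$$\bar A/\delta_k\to D^2w,\qquad x^\perp/\delta_k\to w-\rho w_\rho.$$
Thus $|w-\rho w_\rho|\le2\rho$. Integrating $\partial_\rho(w/\rho)$ gives $|w|\le C\rho(1+|\log\rho|)$.

For $\beta\in\frac1n\mathbb Z$, the coefficient of $e^{i\beta\vartheta}$ in $w$ solves an Euler equation with exponents $\pm\beta$ and $2\pm\beta$. The growth bound holds on all of $(0,\infty)$, so it allows only the exponent $1$. This exponent occurs only for $|\beta|=1$, where it is double. Hence
$$w=a(\vartheta)\,\rho\log\rho+\text{a linear function},\qquad a(\vartheta)=a_1\cos\vartheta+a_2\sin\vartheta, \tag{5}$$
with $a_1,a_2\in\mathbb R^{m-2}$. Consequently
$$\frac{\bar H}{\delta_k}\to\frac a\rho,\qquad\frac{\bar A(\partial_\rho,\partial_\rho)}{\delta_k}\to\frac a\rho,\qquad\frac{x^\perp}{\delta_k}\to-\rho a. \tag{6}$$
On the cylinder containing $y_k$ we have $a\not\equiv0$, because $q(y_k)=\delta_k$.

*Step 3: the dilation.* Differentiating $2\bar H=\bar g^{ij}(\partial_{ij}f)^\perp$ gives the first variation of $\bar W=\int|\bar H|^2d\bar\mu$ along a vector field $V$:
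$$\delta\bar W(V)=\int\Big(\langle\bar H,\Delta V\rangle-2\sum_{i,j}\langle\bar H,\bar A(e_i,e_j)\rangle\langle e_i,D_{e_j}V\rangle+|\bar H|^2\operatorname{div}V\Big)d\bar\mu.$$
Here $e_1,e_2$ is an orthonormal tangent frame, and the operators are those of the surface.

Take $V=\chi(r)x$, where $\chi=1$ for $r\le1$ and $\chi=0$ for $r\ge2$. The terms with no derivative on $\chi$ sum to $(2-4+2)\chi|\bar H|^2=0$. What remains is
$$\delta\bar W(V)=\int_{\{1\le r\le2\}}\Big(\Delta\chi\,\langle\bar H,x^\perp\rangle-2\langle\bar H,\bar A(x^\top,\nabla\chi)\rangle+|\bar H|^2\langle x^\top,\nabla\chi\rangle\Big)d\bar\mu.$$
By (6),
$$\frac{\delta\bar W(V)}{\delta_k^2}\longrightarrow\sum_{\mathcal C}\int|a|^2d\vartheta\int_1^2\big(-(\rho\chi')'-2\chi'+\chi'\big)\,d\rho=\sum_{\mathcal C}\int|a|^2d\vartheta>0. \tag{7}$$

On the other hand, let $\gamma$ be any ambient metric. Relative to $d\bar\mu$, the integrand of $W_\gamma$ is a polynomial of degree two in $\bar A$. Its coefficients depend smoothly on the tangent plane and on the 2-jet of $\gamma$. If $\varphi_t$ is the flow of $V$, then $W_\gamma(\varphi_t\circ f)=W_{\varphi_t^*\gamma}(f)$. So $\delta W_\gamma(V)$ is the integral over $\{r\le2\}$ of a polynomial of the same kind, now involving the 3-jet of $\gamma$.

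Since $f$ is Willmore, this first variation vanishes for $\gamma=h_{\sigma_k}$. By (3) and (4),
$$|\delta\bar W(V)|\le C\sigma_k^2\int_{\{r\le2\}}(1+|\bar A|^2)\,d\bar\mu\le C\sigma_k^2=o(\delta_k^2).$$
This contradicts (7). ∎

*Proof of Theorem B.* Let $\mathcal S$ consist of $0$ and the integers $j=\lceil\log r(y)\rceil$, where $y$ is any point with $0<r(y)\le1$ and $q(y)>\varepsilon_1$. For such $j$ and $y$, we claim that either $j\ge-C$ or
$$\int_{\{|\log r-j|\le2\}}\big(|A|^2+q^2/r^2\big)\,d\mu\ge c. \tag{8}$$

Put $s=r(y)$, and suppose that $s$ and the integral of $|A|^2$ in (8) are both small. Lemma 2(b) gives $r|\bar A|\le\varepsilon_1/2$ on $\mathcal B_{s/4}(y)$. Hence $|x^\perp|(y)\ge\varepsilon_1s/2$. Since $|\nabla|x^\perp||\le r|\bar A|$, we get $|x^\perp|\ge\varepsilon_1s/4$ on that ball. The ball has area at least $cs^2$, which proves the claim.

By (4) and (8), $\mathcal S$ has at most $C$ elements.

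Now suppose $r\le1$ and $d=\operatorname{dist}(\log r,\mathcal S)\ge2$ at some point. Apply Lemma 3 to the interval of radius $d/2$ about $\log r$. It gives $q\le2/d$. Also $r\le e^{-d}$, so
$$r|A|\le C(q+r^2)\le C/d.$$
By (4), each shell $\{j-1<\log r\le j\}$ with $j\le0$ has $\int r^{-2}d\mu\le C$. Summing $C/d^2$ over the shells proves the theorem for large $T$; the region $r>1$ does not then contribute, because $M$ is compact. For bounded $T$ the estimate is trivial. ∎

## 4. From ambient scales to scales in the domain

Let $f:S^2=\mathbb C\cup\{\infty\}\to M$ be a conformal Willmore immersion with $\nu(S^2)\le\Lambda$. Write
$$g=e^{2\lambda}|dz|^2,\qquad\omega=e^\lambda(1+|A|^2)^{1/2},$$
so that $\nu$ has density $\omega^2$. We have $-\Delta\lambda=Ke^{2\lambda}=O(\omega^2)$, and $\nabla\lambda\to0$ at infinity. Hence $|\nabla\lambda(z)|\le C\int|z-z'|^{-1}d\nu(z')$, and
$$\int_{D_s(z)}|\nabla\lambda|\le Cs\quad\text{for every disc }D_s(z). \tag{9}$$

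**Lemma 4.** *There is $\varepsilon_0>0$ such that, if $\nu(D_s(z))\le\varepsilon\le\varepsilon_0$, then on $D_{s/2}(z)$*
$$s\omega\le C\varepsilon^{1/4},\qquad s^l|\nabla^l\lambda|\le C_l,\qquad s^l|\nabla^ldf|\le C_le^\lambda\qquad(l\ge1).$$
*Here the domain carries the flat metric.*

*Proof.* We may take $z=0$ and $s=1$.

Suppose first that $\omega\le2/\tau$ on some disc $D_\tau(y)$. Then $|\Delta\lambda|\le C\tau^{-2}$ there, so (9) gives $|\nabla\lambda|\le C/\tau$ on $D_{\tau/2}(y)$. This smaller disc therefore contains $\mathcal B_\sigma(y)$ with $\sigma=c\tau e^{\lambda(y)}\le1$, and $|A|\le1/\sigma$ on that ball. The two parts of Lemma 2 give
$$(\tau\omega(y))^4\le C\nu(D_\tau(y)).$$

Now let $L$ be the maximum of $(1-|y|)\omega(y)$ on $D_1$. Apply the last inequality at a maximum point, with $\tau=\min\{1,L/2\}/\omega(y)$. It gives $\min\{1,L/2\}^4\le C\varepsilon$. So $L\le C\varepsilon^{1/4}$ if $\varepsilon_0$ is small.

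The first argument now applies around every point of $D_{3/4}$, with a fixed $\tau$. It bounds $\nabla\lambda$, and Lemma 2(a) bounds $e^{(l+1)\lambda}|\nabla^lA|_g$ for all $l$. The Gauss equation and Schauder estimates for $-\Delta\lambda=Ke^{2\lambda}$ then bound the higher derivatives of $\lambda$ inductively. The formula $\nabla^gdf=A$ bounds those of $f$. ∎

**Compactness.** Let $f_k$ be a sequence of such immersions. Let $\Omega\subset S^2$ be a connected open set in which every point has a neighbourhood of $\nu_k$-measure at most $\varepsilon_0$ for large $k$. Fix $z_0\in\Omega\cap\mathbb C$, and put $p_k=f_k(z_0)$ and $\sigma_k=e^{\lambda_k(z_0)}$.

By Lemma 4, $\sigma_k$ is bounded and $|df_k|\asymp\sigma_k$ on compact subsets of $\Omega$. By Arzelà–Ascoli, a subsequence is of one of two types.

- **(R)** $\lim\sigma_k>0$, and $f_k$ converges in $C^\infty_{\rm loc}(\Omega)$ to a conformal Willmore immersion into $M$.
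- **(E)** $\sigma_k\to0$, and $\sigma_k^{-1}\exp_{p_k}^{-1}\circ f_k$ converges in $C^\infty_{\rm loc}(\Omega)$ to a conformal Willmore immersion into $\mathbb R^m$.

**Proposition 5.** *There are sets $Z\subset\mathbb C$ and $\mathcal T\subset\mathbb R$, each with at most $C$ elements, such that $d(z)=\operatorname{dist}(z,Z)$ satisfies*
$$\nu(D_{d(z)/2}(z))\le\varepsilon_0\quad\text{for all }z\in\mathbb C, \tag{10}$$
$$\nu\{z:\operatorname{dist}(\log d(z),\mathcal T)\ge T\}\le C/T\quad\text{for all }T>0. \tag{11}$$

*Proof. Step 1: the set $Z$.* Gauss–Bonnet gives $\nu(\mathbb C)\ge c$. Let $\varepsilon<\min\{c,\varepsilon_0\}$, to be fixed in Step 2. Define $s(z)$ by $\nu(D_{s(z)}(z))=\varepsilon$. This function is continuous and tends to infinity with $z$.

Choose discs $D_{s(z)}(z)$ one after another, each of least radius among those disjoint from the earlier ones. The process stops after at most $\Lambda/\varepsilon$ steps. Let $Z$ be the set of centres. Every disc $D_{s(z)}(z)$ meets a chosen disc of no larger radius, so $d(z)\le2s(z)$. This proves (10), with $\varepsilon$ in place of $\varepsilon_0$.

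*Step 2: the shape of a neck.* Fix $z_*\in Z$, and write
$$z=z_*+e^{t+i\vartheta},\qquad g=e^{2u}(dt^2+d\vartheta^2).$$
Let $\mathcal T_0=\{\log|z'-z''|:z'\ne z''\in Z\}$, and fix a small $\tau>0$. We claim that $\varepsilon$ and $T_0\ge1$ can be chosen so that, wherever $\operatorname{dist}(t,\mathcal T_0)\ge T_0$,
$$e^u(1+|A|)\le\tau,\qquad|\nabla u-(n,0)|\le\tau\quad\text{for some }n\in\mathbb Z\setminus\{0\}. \tag{12}$$

At such points $d(z)\ge|z-z_*|/2$. So Lemma 4 gives the first inequality for small $\varepsilon$, and it also gives $|\nabla u|\le C$.

Suppose the second inequality fails along a sequence with $\varepsilon\to0$ and $T_0\to\infty$. Normalize so that $z_*=0$ and the failure occurs at $z=1$. Compactness gives a conformal immersion $F:\mathbb C\setminus\{0\}\to\mathbb R^m$ with $A=0$ and $|\nabla u|\le C$. We may view $F$ as a holomorphic map into a plane.

The function $1+zF''/F'=u_t-iu_\vartheta$ is bounded and holomorphic, so it is a constant $n$. Thus $F'$ is a multiple of $z^{n-1}$. Since $F$ is single-valued, $n\in\mathbb Z\setminus\{0\}$. This contradiction proves the claim.

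*Step 3: the energy of a neck.* Let $(a,b)$ be a component of $\{t:\operatorname{dist}(t,\mathcal T_0)>T_0\}$. On $(a,b)\times S^1$ the integer $n$ is constant, and $|n|\le C$. Replacing $t$ by $-t$ if necessary, assume $n\ge1$.

Then $u_t\ge\frac12$. Since $e^u\le\tau$, it follows that $b<\infty$ and $e^u\le\tau e^{-(b-t)/2}$. So the part $t\le b-T$ has area at most $Ce^{-T}$, and the image of the cylinder has diameter at most $C\tau$.

Take normal coordinates at the image $p$ of the point $(t,\vartheta)=(a,0)$, understood as a limit if $a=-\infty$. The formula $\nabla_tf_t=u_tf_t-u_\vartheta f_\vartheta+A(\partial_t,\partial_t)$ and (12) give
$$f_{tt}=nf_t+O(\tau e^u). \tag{13}$$
Integrating from $a$ and using $u_t\ge\frac12$, we obtain
$$|nf-f_t|\le C\big(\tau+e^{-(t-a)/2}\big)e^u.$$
As $\tau$ is small, $r=|f|\asymp e^u$ for $t\ge a+C$. By (12), any two points in this range satisfy
$$|t-t'|\le2|\log r-\log r'|+C.$$

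Let $\mathcal S$ be the set given by Theorem B for the point $p$. For each $s\in\mathcal S$, choose a point in this range that minimizes $|\log r-s|$ up to an error of $1$, and call its first coordinate $t_s$. Then every point in the range satisfies
$$|t-t_s|\le4|\log r-s|+C.$$
Theorem B and the area bound show that the part of the cylinder at distance at least $T$ from $a$, $b$ and all the $t_s$ has $\nu$-measure at most $C/T$.

Let $\mathcal T$ consist of $\mathcal T_0$ and all the numbers $t_s$, taken over all $z_*$ and all components, with their original signs. Every $z$ has $\log d(z)=\log|z-z_*|$ for some $z_*\in Z$. Summing over the boundedly many cylinders gives (11). ∎

## 5. Proof of Theorem A

Parametrize each $\Phi_k$ conformally and apply Proposition 5. We pass to subsequences freely. In particular, we assume that the sets $Z_k$ and $\mathcal T_k$ have fixed sizes, and we label their elements.

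### The energy identity

Each labelled pair $(z_k,t_k)\in Z_k\times\mathcal T_k$ gives a sequence of charts $\psi_k(w)=z_k+e^{t_k}w$. We may assume that $\psi_k^{-1}(Z_k)\cup\{\infty\}$ converges to a finite set $P\subset S^2$. By (10), $\Phi_k\circ\psi_k$ has a limit $F$ of type (R) or (E) on $S^2\setminus P$.

For two such sequences, write $\psi_k^{-1}\psi_k'(w)=\alpha_k+\beta_kw$. We may assume that $\alpha_k$ and $\beta_k$ have limits, possibly infinite. Call the two sequences *equivalent* if these maps converge to an affine automorphism. That automorphism carries $P'$ to $P$.

If they are not equivalent, the maps converge locally uniformly on $S^2\setminus P'$ to a point of $P$. There are three cases.

- If $\beta_k\to0$, the limit is $\lim\alpha_k=\lim\psi_k^{-1}(z_k')\in P$.
- If $\beta_k$ has a finite positive limit, then $\alpha_k\to\infty$, and the limit is $\infty$.
- If $\beta_k\to\infty$, the map is $\beta_k\big(w-(\psi'_k)^{-1}(z_k)\big)$, which tends to $\infty$ off $P'$.

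Keep one sequence from each equivalence class. For any compact sets $E\subset S^2\setminus P$, one for each class, the images $\psi_k(E)$ are then disjoint for large $k$. Given $T$, sufficiently large compact sets have images that cover $\{\operatorname{dist}(\log d,\mathcal T_k)<T\}$ for large $k$.

By (11), the rest of the sphere has $\nu_k$-measure at most $C/T$. The integrand of $W$ is bounded in absolute value by $C(1+|A|^2)$. Letting $k\to\infty$ and then $T\to\infty$, we get
$$\lim W(\Phi_k)=\sum_FW(F),\qquad\lim\operatorname{Area}(\Phi_k)=\sum_{F\text{ of type (R)}}\operatorname{Area}(F). \tag{14}$$
The first identity holds in the same way for $\int|A|^2$ and for $\int|A^\circ|^2$.

### The limits

By (T3), the limits of type (R) are branched Willmore spheres in $M$. By (14), there are none exactly when the areas tend to $0$. Otherwise, call one of them $\Phi_\infty$ and reparametrize $\Phi_k$ by its charts. Its set $P$ is $\{a_i\}$, and the other charts concentrate at points of $P$, as shown above. The remaining limits of type (R) are the $\Psi_j$.

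The limits of type (E) with finite area are the $\eta_s$, again by (T3).

Let $F$ be a limit of type (E) with infinite area. Near each of its punctures, $F$ is a limit of pieces of the cylinders in Proposition 5. So it satisfies (13), $u_t\ge\frac12$ and $|u_\vartheta|\le\tau$, with the puncture at $t=-\infty$ or at $t=+\infty$. In the first case $F$ has a limit at the puncture. In the second, integrating (13) gives $|F|\to\infty$.

The closure of the image of $F$ is therefore a null set in $\mathbb R^m$. Choose $x_0$ outside it, and let $\zeta$ be the inversion of $F$ in the unit sphere about $x_0$. With $y=x-x_0$,
$$d\mu_\zeta=|y|^{-4}d\mu_F,\qquad|A_\zeta|^2d\mu_\zeta=\Big|A_F+2\,\frac{y^\perp}{|y|^2}\,g\Big|^2d\mu_F.$$

The bounds (4) pass to $F$, now for all radii. On the image of $F$ we have $|y|\ge c'(1+|x|)$ for some $c'>0$, and $|y^\perp|\le|x^\perp|+|x_0|$. So both measures are finite.

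By conformal invariance and (T3), $\zeta$ is a branched Willmore sphere, and $W(F)=W(\zeta)-4\pi\theta(\zeta,x_0)$. These maps are the $\zeta_t$. Now (14) becomes (2), and parts 1 and 2 are proved.

### Part 3

By (1) and (T3), a limit of type (R) satisfies
$$W(F)=4\pi+2\pi\sum_a(n_a-1)+\tfrac12\int|A^\circ|^2d\mu>0. \tag{15}$$
A limit of type (E) has $W(F)\ge0$, with equality exactly when it is minimal. With (14), this proves the last assertion of part 3.

Suppose that $W(\Phi_k)\to W(\Phi_\infty)$ and that all multiplicities of $\Phi_\infty$ equal one. By (15), $\int|A^\circ|^2$ also converges to its value for $\Phi_\infty$. So all other limits are of type (E) and have $H=A^\circ=0$. Hence no $\nu_k$-mass concentrates at the $a_i$. Compactness with $\Omega=S^2$ gives smooth convergence.

Finally, suppose that $\Phi_k\to\Phi_\infty$ in $C^\infty(S^2)$, with arbitrary multiplicities. Let $F$ be another limit, whose charts concentrate at $a$, and put $n=n_a$. By uniform convergence, $F$ is of type (E). After rotations of the two spheres, we may assume that $a=0$ and that the charts are $w\mapsto z_k+s_kw$ with $z_k,s_k\to0$.

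The map $\Phi_\infty$ is smooth and $|d\Phi_\infty|\asymp|z|^{n-1}$, so its $n$-th derivative at $0$ is nonzero. Taylor's formula gives, locally uniformly,
$$\exp_{p_k}^{-1}\Phi_k(z_k+s_kw)=Q_k(w)+O(|s_k|^{n+1}).$$
Here $Q_k$ is a polynomial of degree at most $n$ and of norm at least $c'|s_k|^n$. The remainder is $o(\|Q_k\|)$, so $F$ is a polynomial map.

Write $F=\sum_jF_j(\rho)e^{ij\vartheta}$, where $F_j$ is a polynomial divisible by $\rho^{|j|}$. Averaging the conformality relation $|\rho F_\rho|^2=|F_\vartheta|^2$ over circles gives
$$\sum_j\big(|\rho F_j'|^2-j^2|F_j|^2\big)=0.$$
The $j$-th summand is zero if $F_j$ is a constant multiple of $\rho^{|j|}$. Otherwise it has a positive leading coefficient. So every $F_j$ is such a multiple, and $F$ is harmonic, hence minimal. By (14), $W(\Phi_k)\to W(\Phi_\infty)$. ∎

## Appendix. Energy convergence does not imply smooth convergence

Minimal bubbles can form at branch points without loss of Willmore energy [Mq]. This alone does not refute the assertion in [MM], since the maps could still converge smoothly to a branched limit. We show that ambient curvature can prevent this. The starting point is the family $(z^2/2,sz)$, which also appears in [KL, §5].

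**Proposition 6.** *There are a closed Riemannian 8-manifold and Willmore spheres in it, with bounded energy and with areas tending to a finite positive limit, that have the following property. If conformal parametrizations $\Phi_k$ of a subsequence converge off a finite set to a branched immersion $\Phi_\infty$, then $W(\Phi_k)\to W(\Phi_\infty)$, but $\Phi_k$ is unbounded in some $C^l(S^2)$.*

*Proof.* On $\mathbb R^7=\mathbb C^3\times\mathbb R$, with coordinates $(z_1,z_2,z_3,v)$, let
$$\gamma_\epsilon=\sum_i|dz_i|^2+(dv+\epsilon\alpha)^2,\qquad\alpha=\operatorname{Re}(\bar z_2^{\,2}\,dz_1).$$
For small $s>0$, consider the minimal disc
$$c_s(z)=(z^2/2,\ sz,\ z^3/3,\ 0),\qquad\rho=|z|\le2.$$
Its conformal factor is $e^{2\lambda}=s^2+\rho^2+\rho^4$.

*Step 1: a solution to first order in $\epsilon$.* Consider the surface $c_s+\epsilon\phi\,\partial_v$ in the metric $\gamma_\epsilon$. By the symmetry $(v,\epsilon)\mapsto(-v,-\epsilon)$, the first-order terms of its mean curvature and of its Willmore operator are multiples of $\partial_v$. Write $H=\epsilon b\,\partial_v+O(\epsilon^2)$. The function $b-\frac12\Delta_g\phi$ does not depend on $\phi$, so we can prescribe $b$ by solving a Poisson equation.

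The linearized curvature tensor satisfies
$$R(\partial_v,X,Y,Z)=\pm\tfrac\epsilon2(\partial_Xd\alpha)(Y,Z)\qquad(X,Y,Z\in\mathbb C^3).$$
The sign will not matter. Since $\partial_v$ is a Killing field, the first variation of $W$ along a compactly supported field $\chi\partial_v$ is
$$\epsilon\int b\,\Delta_g\chi\,d\mu\ \pm\ \epsilon\int d\chi\wedge\beta+O(\epsilon^2),$$
where $\beta(X)=(\partial_Xd\alpha)(e_1,e_2)$ for an oriented orthonormal tangent frame. Direct computation gives
$$\beta=4s^2e^{-2\lambda}\operatorname{Re}(iz\,d\bar z)=4s^2\rho^2e^{-2\lambda}d\vartheta.$$
So the Willmore operator is $O(\epsilon^2)$ if we choose
$$b(z)=\pm\int_0^{|z|}\frac{4s^2t\,dt}{s^2+t^2+t^4}.$$
As $s\to0$, we have locally uniformly
$$s^{-2}b(sw)\to\pm2\log(1+|w|^2). \tag{16}$$

*Step 2: an exact solution.* Add a field $V$ normal to $c_s$, and project the Willmore operator to the normal bundle of $c_s$. For small perturbations, the projection vanishes only if the operator does. Its linearization in $V$ at $\epsilon=0$, $V=0$ is a constant multiple of $J^2$, where $J$ is the Jacobi operator of $c_s$.

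The operator $J$ has an explicit right inverse. Given a normal field $Y$, solve the flat Dirichlet problem $\Delta U=e^{2\lambda}Y$. Then $U_z\cdot(c_s)_z$ is holomorphic. Add $\bar G$ to the $z_2$-component of $U$, where $G$ is holomorphic and
$$G'=-2s^{-1}U_z\cdot(c_s)_z.$$
The new $U$ solves the same equation and has $U_z\cdot(c_s)_z=0$. It preserves conformality to first order, so $J(U^\perp)=e^{-2\lambda}\Delta U=Y$.

Thus $J^2$ has a right inverse $C^{0,1/2}\to C^{4,1/2}$ whose norm is bounded by a power of $1/s$. The norms of $\phi$ are also bounded by such powers. So are the derivatives of the Willmore operator with respect to $\epsilon$ and the 4-jet, as long as the jet is bounded and $\det g\ge s^4/2$.

Hence there is a fixed $a$ such that the error at $V=0$ is at most $\epsilon^2s^{-a}$, and the remainder after linearization has Lipschitz constant at most $s^{-a}(\epsilon+\|V\|)$. We may also assume that the right inverse has norm at most $s^{-a}$.

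Put $\epsilon=s^N$ with $N$ a large integer. The contraction principle gives a solution with $\|V\|_{C^{4,1/2}}\le2\epsilon^2s^{-2a}$. We obtain Willmore discs $f_s$ for $\gamma_\epsilon$ with
$$\|f_s-c_s\|_{C^4}=O(s^{N/2}),\qquad H=s^N\big(b\,\partial_v+o(s^2)\big). \tag{17}$$
By elliptic regularity, they are smooth in $D_2$ and converge smoothly to $c_0$ on compact subsets of $D_2\setminus\{0\}$.

*Step 3: closing up.* The map $c_0$ is injective. Away from $0$ it is an immersion with $A^\circ\ne0$. By transversality in $\mathbb R^7$, its restriction to $\bar D_{3/2}$ extends to a smooth map $f_0:S^2\to\mathbb R^7$ with the same properties. Using a cut-off in $1<|z|<3/2$, extend $f_s|_{D_1}$ to spheres $f_s$ that converge to $f_0$ smoothly away from $0$.

We now correct the metric. In Fermi coordinates $(y,\xi)$ along the part $|z|>1/2$, add the tensor
$$\chi(|\xi|)\,\langle\xi,X\rangle\,\langle\xi,A^\circ_{ij}\rangle\,dy^idy^j.$$
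Here $\chi$ is a cut-off equal to $1$ near $0$, and $X$ is a normal field that vanishes on $D_1$. This leaves $g$ and $A$ unchanged. For the surface $\xi=tV$, it changes $A$ by
$$-\tfrac t2\big(\langle V,A^\circ\rangle X+\langle V,X\rangle A^\circ\big)+O(t^2).$$
By (1), the gradient of $W$ therefore changes by
$$-\tfrac12\Big(|A^\circ|^2X+\sum_{i,j}\langle X,A^\circ(e_i,e_j)\rangle A^\circ(e_i,e_j)\Big).$$

This linear map of $X$ is invertible where $A^\circ\ne0$. So we can choose $X=X_s$ to make $f_s$ Willmore. The fields $X_s$ vanish on $D_1$ and converge smoothly. With a fixed narrow cut-off, we obtain Riemannian metrics $h^s\to h^0$ in $C^\infty$. Cutting off $\alpha$ far from the surfaces, we regard them as metrics on a torus $T^7$.

On $D_1$ the mean curvatures and the derivatives $df_s$ are uniformly bounded. Hence $W_{h^s}(f_s)\to W_{h^0}(f_0)$, and the areas converge too.

*Step 4: a single manifold.* Choose cut-offs $\chi_k$ on $S^1$ with disjoint supports, with $\chi_k=1$ near $t=2^{-k}$. Choose $s_k\to0$ so fast that
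$$h=h^0+\sum_k\chi_k(t)(h^{s_k}-h^0)+dt^2$$
is a smooth metric on $M=T^7\times S^1$. Near each slice $t=2^{-k}$ it is a product. So $(f_{s_k},2^{-k})$ is Willmore in $M$, by reflection in that slice. These slices and the slice $t=0$ are totally geodesic, so the energies are unchanged.

*Step 5: failure of smooth convergence.* By (17), the induced conformal structures converge in $C^1$ to that of $f_0$, which is given by $z$ near $0$. By continuous dependence for the Beltrami equation [AB] and Schauder estimates, there are conformal parametrizations
$$\Phi_k=(f_{s_k}\circ\varphi_k,\,2^{-k}),\qquad\varphi_k\to\mathrm{id}\text{ in }C^1,\qquad\varphi_k(0)=0.$$
Here $S^2$ carries the conformal structure of $f_0$. Any other conformal parametrizations differ from these by conformal automorphisms of $S^2$. If the limit is nonconstant, those automorphisms stay in a compact set. So it suffices to treat this choice.

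Suppose a subsequence of $\Phi_k$ is bounded in $C^{N+7}$. Then the tension fields $|d\Phi_k|^2H$, computed in the coordinate $z$, are bounded in $C^{N+5}$ near $0$. Let $\tau_k$ be their $v$-components. By (16) and (17),
$$s_k^{-N-4}\,\tau_k(s_kw)\to\pm4(1+|w|^2)\log(1+|w|^2)$$
locally uniformly. The derivatives of order $N+5$ of the left side are $O(s_k)$. So the limit must be a polynomial, which it is not. ∎
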